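\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Meq}{M^{\mathrm{eq}}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\EEmb}{\operatorname{EEmb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Unique Polish topologies]{Reconstructing the topology of the automorphism groups of $\aleph_0$-categorical structures with invariant extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

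\begin{document}
\begin{abstract}
An $\aleph_0$-categorical structure is determined up to bi-interpretability by its automorphism group, regarded as a topological group. The reconstruction problem asks when the abstract group suffices.

We treat all structures in which types over finite sets have extensions that are invariant over the imaginary algebraic closure. This includes all stable structures, all NIP structures in which finite sets are extension bases, and all Ramsey structures. We show that, modulo its largest compact normal subgroup, the automorphism group receives the same topology from every Polish group topology. If the structure has no algebraicity, then the Polish group topology is unique. This holds even where the small index property fails.

Our second result gives uniqueness for all $G$-finite structures of this class, whatever their algebraicity.
\end{abstract}

\maketitle

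\section{Unique Polish topologies}

The automorphism group of a countable structure is a Polish group under the topology of pointwise convergence. Two countable $\aleph_0$-categorical structures are bi-interpretable precisely when their automorphism groups are isomorphic as topological groups \cite{AhlZie86}. So, to recover such a structure from its abstract automorphism group, one has to recover the topology.

\begin{definition}
A closed permutation group of countable degree has \emph{automatic homeomorphicity} if each isomorphism onto another such group is a homeomorphism. It has a \emph{unique Polish topology} if each isomorphism onto any Polish group is a homeomorphism.
\end{definition}

These properties can fail. Evans and Hewitt \cite{EvaHew90} found two $\aleph_0$-categorical structures whose automorphism groups are abstractly but not topologically isomorphic. Positive results have come mainly from two sources:
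\begin{itemize}
\item The small index property. It is known, for instance, for $(\mathbb Q,<)$ and the atomless Boolean algebra \cite{Tru89}, for $\omega$-stable $\aleph_0$-categorical structures and the random graph \cite{HHLS93}, for the Henson graphs \cite{Her98}, for groups with ample generics \cite{KecRos07}, and, by a recent preprint, for the random poset \cite{Lup26}.
\item Rubin's weak $\forall\exists$-interpretations \cite{Rub94}, which were extended to many homogeneous relational structures in \cite{BarMac07}.
\end{itemize}
Both rely on strong amalgamation properties of the structure or of its automorphisms.

Much of the theory for monoids, begun in \cite{BodPinPon17}, rests on the case of groups. Pech and Pech \cite{PecPec18} lifted automatic homeomorphicity from $\Aut(\bM)$ to the monoid $\EEmb(\bM)$ of elementary self-embeddings, for countable saturated $\bM$ such that $\Aut(\bM)$ has a trivial center. Marimon and Pinsker \cite{MarPin25} showed that for $\aleph_0$-categorical $\bM$ the center plays no role. The hypothesis on the group remains, and two questions about it go back to the early 1990s.
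\begin{enumerate}
\item Does the automorphism group of every $G$-finite $\aleph_0$-categorical structure have automatic homeomorphicity? This would follow from Lascar's small index conjecture (\cite{Las91}, cf.~\cite{PecPec18}).
\item Is every isomorphism between the automorphism groups of two $\aleph_0$-categorical structures with no algebraicity induced by a bijection? This is the problem studied by Rubin \cite{Rub94}. In \cite{MarPin25} it is described as wide open.
\end{enumerate}
We answer both questions positively under a single hypothesis on types, which makes no reference to extending or amalgamating automorphisms.

\section{Main results}

Throughout, $\bM$ is a countable $\aleph_0$-categorical structure in a countable signature, $G=\Aut(\bM)$, and $\sigma$ is the topology of pointwise convergence. For $X\subseteq\Meq$ we write $G_X$ for the pointwise stabilizer, and likewise for subgroups of $G$. Square brackets denote algebraic closure in $\Meq$. Following Lascar, we call $\bM$ \emph{$G$-finite} if $G_{[A]}$ is open for \emph{every} finite $A\subseteq M$.

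\begin{definition}\label{invext}
$\bM$ \emph{has invariant extensions} if there is a finite $A_0\subseteq M$ with the following property. For every finite $A$ with $A_0\subseteq A\subseteq M$ and every finite tuple $b$ from $M$, the type $\tp(b/[A])$ extends to a $G_{[A]}$-invariant complete type over $\Meq$.
\end{definition}

The extensions need not be unique, and no compatibility between them is required. Our two results are:

\begin{theorem}\label{main}
Suppose that $\bM$ has invariant extensions. Let $Z$ be the largest compact normal subgroup of $(G,\sigma)$, and let $\tau$ be any Polish group topology on $G$. Then $Z$ is $\tau$-closed, and $\sigma$ and $\tau$ induce the same topology on $G/Z$. In particular, if $Z$ is trivial, then $G$ has a unique Polish topology.
\end{theorem}

\begin{theorem}\label{gfinite}
If $\bM$ has invariant extensions and is $G$-finite, then $G$ has a unique Polish topology.
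\end{theorem}

The $Z$-orbit of a point $a$ is finite and contained in $[a]$. Hence $Z$ is trivial if $\bM$ has no algebraicity, and also if $\bM$ is infinite and primitive.

\begin{corollary}\label{cor}
Suppose that $\bM$ has invariant extensions, and that $\bM$ is $G$-finite or $Z$ is trivial. Let $\bN$ be an arbitrary countable $\aleph_0$-categorical structure.
\begin{enumerate}
\item $\Aut(\bM)$ and $\EEmb(\bM)$ have automatic homeomorphicity.
\item If $\Aut(\bM)\cong\Aut(\bN)$ as abstract groups, then $\bM$ and $\bN$ are bi-interpretable.
\item If $\bM$ and $\bN$ have no algebraicity, then every isomorphism $\Aut(\bM)\to\Aut(\bN)$ is induced by a bijection $M\to N$.
\end{enumerate}
\end{corollary}

The following $\aleph_0$-categorical structures have invariant extensions:
\begin{itemize}
\item All stable structures, by stationarity of strong types.
\item All NIP structures in which, after naming finitely many points, no type over a finite set forks over that set. Under NIP, non-forking global types are invariant over the bounded closure \cite[Proposition 2.1]{HruPil11}. By $\aleph_0$-categoricity, this amounts to invariance over $[A]$.
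\item All Ramsey structures, that is, those for which $G$ is extremely amenable \cite{KPT05}. The open subgroup $G_A$ is again extremely amenable \cite{BPT13}. So it fixes $[A]$ pointwise, and it fixes a point in the compact space of extensions of $\tp(b/A)$.
\item All structures with a stationary, or stationary weak, independence relation \cite{TenZie13,Li19}. Among them are those with free amalgamation, the random poset and the random tournament.
\item All structures that fall into one of these classes after naming finitely many points, such as the dense circular order and the generic two-graph.
\end{itemize}
To our knowledge, Corollary~\ref{cor} was not known for any of the first three classes.

An instructive example is the Cherlin--Hrushovski structure (cf.~\cite{EvaHew90}). For each $n$ it carries a generic equivalence relation with two classes on the injective $n$-tuples. Over $[\emptyset]$ it has free amalgamation, so it has invariant extensions. Its group $G_0$ maps onto $(\mathbb Z/2)^\omega$ and hence has a discontinuous homomorphism $\chi$ to $\mathbb Z/2$. Thus Theorem~\ref{main} applies to groups without the small index property. If we add a two-element sort, the group becomes $G_0\times\mathbb Z/2$, which has the discontinuous automorphism $(g,z)\mapsto(g,z+\chi(g))$. So the quotient by $Z$ in Theorem~\ref{main} and the $G$-finiteness in Theorem~\ref{gfinite} cannot be omitted.

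We do not know whether invariant extensions are necessary, so the two questions remain open in full generality. Nor do we prove the small index property.

The proofs go as follows. A conjugacy class is analytic in every Polish group topology, and its members all have the same number of fixed points. We show that a generic compact family of automorphisms can be translated into a \emph{single} conjugacy class with few fixed points. This makes compact families measurable with respect to $\tau$, and measurability implies continuity:

\begin{theorem}[\cite{Ros19}]\label{rosendal}
Every universally measurable homomorphism between Polish groups is continuous.
\end{theorem}

Proving uniqueness through algebraically defined analytic sets is a classical method (see, e.g., \cite{Kal86}). Conjugacy classes with prescribed fixed points are central to \cite{Rub94}. Our conjugacy classes are related to the shift automorphisms that Kaplan and Simon \cite{KapSim19} build from a canonical independence relation. Refining $\sigma$ by the stabilizers $G_{[A]}$ is an idea of Lascar \cite{Las91}. Standard facts on analytic sets, Baire category and Polish groups are taken from \cite{Kec95}.

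We finish this section by fixing the framework. A \emph{closed set} is a set $X=[A]$ with $A\subseteq M$ finite. It meets each sort in a finite set, and $X=[X\cap M]$. We write $[XYx]$ for the closed set generated by $X$, $Y$ and a tuple $x$. The following facts are folklore.

\begin{lemma}\label{basic}
Let $X=[A]$ be a closed set.
\begin{enumerate}[(a)]
\item Every elementary map from a subset of $X$ into $\Meq$ extends to an automorphism. The group $G_X$ has finitely many orbits on each $M^n$, all of them definable, and $G_A/G_X$ is compact.
\item The fixed points of $G_X$ in $\Meq$ are the elements of $X$, and $G_X$ has no proper open subgroup of finite index.
\item $X$ has only finitely many algebraically closed subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only finitely many equivalence relations on $M^n$ are $A$-definable. So there are finitely many $n$-types over $X$, all isolated and realized in $\bM$. Since elementary maps extend to algebraic closures, back-and-forth gives the first two claims. Consequently $G_A/G_X$ is the profinite group of elementary permutations of $X$ over $A$.

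(b) By (a), every imaginary outside $X$ has an infinite $G_X$-orbit. An open subgroup $V$ of $G_X$ contains $G_X\cap G_b$ for some tuple $b$, and is then the stabilizer of the set $Vb$. This set is $G_{[Xb]}$-invariant, hence definable. If $V$ has finite index, its canonical parameter lies in $X$, so $V=G_X$.

(c) Let $S\subseteq X$ be algebraically closed, and let $a$ enumerate $A$. The orbit $O=G_Sa$ is a union of $G_X$-orbits, so there are finitely many possibilities for it. An imaginary outside $S$ has an infinite $G_S$-orbit, which cannot lie within $X$. Hence $S=\bigcap_{a'\in O}[a']$.
\end{proof}

From now on $\bM$ has invariant extensions. A closed set is \emph{large} if it contains $gA_0$ for some $g\in G$. The property in Definition~\ref{invext} holds over every large closed set.

Fix a countable elementary submodel $\cN$ of a sufficiently large fragment of the set-theoretic universe, with $\bM\in\cN$. Call its members \emph{admissible}. All closed sets are admissible. By elementarity, an object that is shown to exist from admissible data can be chosen admissible, and we always choose it so. Put
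\[
\Gamma=G\cap\cN,\qquad H=\{g\in G\mid g\restr_X\text{ is admissible for every closed }X\}.
\]
Thus $g\in H$ if and only if $g$ agrees on each closed set with some element of $\Gamma$. We give $H$ the group topology in which the subgroups $H_X$, for $X$ closed, form a basis at the identity. These subgroups have countable index, and two-sided Cauchy sequences converge, so $H$ is Polish. If $\bM$ is $G$-finite, then $H=(G,\sigma)$. Both theorems depend on:

\begin{proposition}\label{Hcont}
For every Polish group topology $\tau$ on $G$, the inclusion $H\to(G,\tau)$ is continuous.
\end{proposition}

\section{Towers}

\begin{definition}
Let $A\subseteq X$ be closed sets. A \emph{label on $X$ with base $A$} is a $G_A$-invariant complete type $q$ over $\Meq$, in variables $(v_x)_{x\in X}$, that extends $\tp(X/A)$. We say that $X$ is \emph{$q$-generic over} $C$ if $q$ also extends $\tp(X/C)$.
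\end{definition}

We write $q\restr_Y$ for the restriction of $q$ to the variables indexed by $Y$. For $g\in G$, applying $g$ to the parameters and renaming $v_x$ as $v_{gx}$ gives a label $gq$ on $gX$ with base $gA$. By invariance, $gq$ depends only on $g\restr_X$, so it makes sense for any elementary map $g$ on $X$. In the same way, elementary maps on $A$ act on the $G_A$-invariant types of finite tuples.

\begin{definition}
A \emph{tower} for $u\in H$ consists of finite tuples $x_n$ from $M$ ($n\ge0$), a strictly increasing map $\varphi\colon\omega\to\omega$ with $\varphi(0)=1$, and, for $n\ge1$, closed sets $A_n$ and admissible labels $q_n$ on $Y_n=[A_nx_n]$ with base $A_n$. With $X_n=[x_0\dots x_n]$ and $p_n=q_n\restr_{x_n}$, we require:
\begin{enumerate}[(T1)]
\item $A_1=X_0$, and $X_{n-1}\subseteq A_n\subseteq[X_{n-1}\cup u^{-1}X_{n-1}]$.
\item $ux_n=x_{\varphi(n)}$ for $n\geq 0$, and $q_{\varphi(n)}\restr_{uY_n}=uq_n$ for $n\geq 1$.
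\item $M\subseteq\bigcup_nX_n$.
\item For every $k$ and every admissible $G_{X_k}$-invariant type $p$ of a finite tuple, there are $N,n$ with $\varphi^N(k)<n<\varphi^N(k+1)$ and $p_n=u^Np$.
\end{enumerate}
The \emph{seed} of the tower is $(x_0,u\restr_{X_0},q_1)$.
\end{definition}

Note that $uA_n\subseteq X_{\varphi(n)-1}$, so (T2) makes sense. It implies $p_{\varphi(n)}=up_n$. The model to keep in mind is the shift along a Morley sequence, where $\varphi(n)=n+1$. A tower interleaves infinitely many such sequences, one for each orbit of $\varphi$. By (T4), every kind of sequence occurs at every position.

\begin{proposition}\label{towers}
Let $u\in H$ have a tower.
\begin{enumerate}
\item If $u'\in H$ has a tower with the same seed, then $u$ and $u'$ are conjugate in $G$.
\item The set $E=\bigcap_{j\ge0}u^jX_0$ satisfies $uE=E$, and for every closed set $D$ there is $N\ge1$ with $D\cap u^ND\subseteq E$. In particular, all fixed points of $u$ lie in $X_0\cap uX_0$.
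\end{enumerate}
\end{proposition}

The proof needs some rules for handling labels.

\begin{lemma}\label{labels}
Let $A\subseteq X$ and $C\supseteq A$ be closed sets.
\begin{enumerate}[(a)]
\item If $q$ is a label on $X$ with base $A$, then $gX$ is $gq$-generic over $C$ for some $g\in G_A$.
\item Let $q$ be such a label, and let $X$ be $q$-generic over $C$. Let $f$ and $g$ be elementary maps on $C$ and on $X$ that agree on $A$. If $gX$ is $gq$-generic over $fC$, then $f\cup g$ is elementary.
\item Let $X=[AY]$, and let $q$ be a complete type over $\Meq$ that extends $\tp(X/A)$. If $q\restr_Y$ is $G_A$-invariant, then $q$ is a label with base $A$. Any other label on $X$ with base $A$ and the same restriction to $Y$ is of the form $hq$, where $h$ is an elementary permutation of $X$ fixing $A\cup Y$ pointwise.
\item If a tuple $x$ realizes over $C$ a $G_A$-invariant type $p$, then $[Ax]\cap C=A$.
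\end{enumerate}
\end{lemma}

\begin{proof}
(a) The restriction of $q$ to parameters from $C$ is realized in $\Meq$. Indeed, the part concerning $X\cap M$ is realized, and the other variables are algebraic over that part. The realization is $gX$ for some $g\in G_A$, and $gq$ is just $q$ with renamed variables.

(b) Extend $f$ and $g$ to automorphisms. They agree on $A$, so applying either to the parameters of $q$ gives the same type. Hence $(fx)_{x\in X}$ and $(gx)_{x\in X}$ have the same type over $fC$.

(c) A finite tuple $e$ from $X$ is algebraic over $A\cup Y$. So $q\restr_Y$ has only finitely many extensions to the variables of $e$ that are consistent with $\tp(X/A)$. The group $G_A$ permutes them. Finitely many formulas distinguish them, so their stabilizers are open. By Lemma~\ref{basic}(b), each of them is invariant. For the second claim, realize the two labels in an elementary extension by maps $\iota,\iota'$ on $X$ that agree on $A\cup Y$. Both have the algebraic closure of $\iota(A\cup Y)$ as image. Take $h=\iota'^{-1}\iota$.

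(d) Extend $p\cup\tp([Ax]/C)$ to a complete type $q$ over $\Meq$. By (c), $q$ is $G_A$-invariant. For $e\in[Ax]\cap C$ it contains the formula $v_e=e$. Thus $G_A$ fixes $e$, and $e\in A$.
\end{proof}

We will often use (c) in the following form. If $Y$ is $r$-generic over a closed set $C$ that contains the base of $r$, then $r$ \emph{extends} to a label on $[CY]$ with base $C$. The same holds for a finite tuple realizing a $G_C$-invariant type over $C$. In particular, if $C$ is large, then every closed set containing $C$ carries a label with base $C$.

\begin{proof}[Proof of Proposition~\ref{towers}]
(1) Mark the data of the second tower by primes. We construct increasing sequences $(i_k)$ and $(i'_k)$, and write
\[
W_k=[x_{i_0}\dots x_{i_k}],\qquad r_k=q_{i_k}\restr_{W_k},
\]
and likewise $W'_k$ and $r'_k$. At stage $k$ we have a number $l$ with $1\le l\le k$, and an admissible elementary bijection $f\colon W_k\to W'_k$ with $fx_{i_j}=x'_{i'_j}$ for $j\le k$. They satisfy:
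\begin{enumerate}[(i)]
\item For $1\le j\le k$, $r_j$ is a label with base $W_{j-1}$, and $fr_j=r'_j$.
\item For $j<l$ there is $m\le k$ with $\varphi(i_j)=i_m$ and $\varphi'(i'_j)=i'_m$. Moreover $\varphi(i_l)>i_k$, $\varphi'(i'_l)>i'_k$, and $fu=u'f$ on $W_{l-1}$.
\end{enumerate}
As the seeds agree, we may start with $k=l=1$, $i_0=i'_0=0$, $i_1=i'_1=1$ and $f=\id$. There are two ways to reach stage $k+1$.

\emph{Shifting.} Put $i_{k+1}=\varphi(i_l)$, $i'_{k+1}=\varphi'(i'_l)$ and $Y=uW_l$. Then $W_{k+1}=[W_kY]$. By (T2), $r_{k+1}\restr_Y=ur_l$. This label has base $uW_{l-1}\subseteq W_k$, and $Y$ is generic for it over $W_k$. The same holds in the second tower. The map $u'fu^{-1}$ on $Y$ agrees with $f$ on $uW_{l-1}$ and sends $ur_l$ to $u'r'_l$. By Lemma~\ref{labels}(b), its union with $f$ is elementary. By Lemma~\ref{labels}(c), $r_{k+1}$ and $r'_{k+1}$ are labels, and the union extends to a map $W_{k+1}\to W'_{k+1}$ sending the one to the other. Increase $l$ by one.

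\emph{Inserting.} Suppose that $i_k<n<\varphi(i_l)$ and $i'_k<n'<\varphi'(i'_l)$, that $p_n$ is $G_{W_k}$-invariant, and that $p'_{n'}=fp_n$. Put $i_{k+1}=n$ and $i'_{k+1}=n'$. Then $f$ extends by $x_n\mapsto x'_{n'}$, and we finish with Lemma~\ref{labels}(c) as before. Keep $l$.

We claim that the least $n_0$ whose forward $\varphi$-orbit is disjoint from those of $i_0,\dots,i_k$ can be caught in finitely many steps. Imagine continuing by shifting only. Then there is $c\geq 1$ with $\varphi(i_j)=i_{j+c}$ and $\varphi'(i'_j)=i'_{j+c}$ for all $j\ge l$, and $fu=u'f$ on every $W_j$. Let $m=\varphi^N(n_0)$ with $N$ large, so that $i_j<m<i_{j+1}$ for some $j\ge k$. The type $p_m$ is invariant over $u^NA_{n_0}$. By (T1), this set lies in the closure of the tuples with indices $\varphi^N(a)$ and $\varphi^{N-1}(a)$, for $a<n_0$. By minimality of $n_0$, for large $N$ these indices are among $i_0,\dots,i_j$. So $p_m$ is $G_{W_j}$-invariant.

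Apply (T4) in the second tower to $i'_j$ and $fp_m$. We obtain $N'$ and $n'$ such that, with $j^*=j+cN'$,
\[
i'_{j^*}<n'<i'_{j^*+1},\qquad p'_{n'}=u'^{N'}fp_m .
\]
Put $n=\varphi^{N'}(m)$. Then $i_{j^*}<n<i_{j^*+1}$. The type $p_n=u^{N'}p_m$ is invariant over $u^{N'}W_j\subseteq W_{j^*}$, and $fp_n=p'_{n'}$. So we can shift up to stage $j^*$ and then insert $(n,n')$. This proves the claim.

Catch orbits alternately in the two towers, and shift infinitely often. In the limit we have an elementary bijection $f\colon\bigcup W_k\to\bigcup W'_k$ with $fu=u'f$. By (T3), every point of $M$ is sent into $\bigcup W_k$ by all large powers of $u$, and likewise for $u'$. Hence $a\mapsto u'^{-N}fu^Na$, for $N$ large, is an automorphism conjugating $u$ to $u'$.

(2) By Lemma~\ref{basic}(c), the sets $E_j=\bigcap_{i\le j}u^iX_0$ are eventually equal to $E$. We have $u^{-1}E\subseteq E$. The chain $(u^{-j}E)_j$ stabilizes for the same reason, so $uE=E$.

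By (T3) we may assume $D=X_k$. Let $N>2k$ satisfy $E_{N-2k}=E$, and let $e\in X_k\cap u^NX_k$. Then $e\in[x_m:m\in S]$, where
\[
S=\{\varphi^j(n)\mid n\le k,\ N-k+n\le j\le N\}.
\]
The least element of $S$ is $\varphi^{N-k}(0)>k$. For any other $m\in S$, (T1) and (T2) show that $p_m$ is invariant over $[x_i:i\in S,\ i<m]$. Also, $x_m$ realizes $p_m$ over $X_{m-1}$, which contains $e$. Applying Lemma~\ref{labels}(d) repeatedly from the top, we get $e\in u^{N-k}X_0$. For $k<j\le N-k$, the type $p_{\varphi^j(0)}$ is invariant over $u^{j-1}X_0$. So the same lemma shows that $e\in u^jX_0$ implies $e\in u^{j-1}X_0$. Hence $e\in u^kE_{N-2k}=E$.
\end{proof}

\section{Existence of towers}

Let $C(2^\omega,H)$ be the Polish group of continuous maps $y\colon\eps\mapsto y_\eps$ from the Cantor set to $H$. For each closed $X$, the restriction $y_\eps\restr_X$ is locally constant in $\eps$. Prescribing these restrictions gives a basic neighborhood of $y$. This section is devoted to:

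\begin{proposition}\label{exist}
Let $X_0=[x_0]$ be large, and let $d_0$ be an admissible elementary map on $X_0$. Put $x_1=d_0x_0$, and let $q_1$ be an admissible label on $X_1=[x_0x_1]$ with base $X_0$. Then for comeagerly many $y\in C(2^\omega,H_{X_1})$ there is $d\in H$ extending $d_0$ such that \emph{every} $dy_\eps$ has a tower with seed $(x_0,d_0,q_1)$.
\end{proposition}

We first isolate the generic property that is needed.

\begin{definition}
Call $y$ \emph{spreading} if the following holds. Let $q$ be an admissible label on $Y$ with base $A$, and let $C$ be closed. Let $s_1,\dots,s_m$ be a partition of $2^\omega$ into nonempty clopen sets on each of which $y_\eps\restr_A$ is constant. Then there is $\gamma\in\Gamma_A$ such that, for each $i$, the map $y_\eps\restr_{\gamma Y}$ has a constant value $g_i$ on $s_i$, and $g_i\gamma Y$ is $g_i\gamma q$-generic over $[C\cup\bigcup_{j<i}g_j\gamma Y]$.
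\end{definition}

\begin{lemma}
Comeagerly many $y\in C(2^\omega,H_{X_1})$ are spreading.
\end{lemma}

\begin{proof}
There are countably many choices of $q$, $C$ and the partition, and each imposes an open condition on $y$. For density, let $y$ satisfy the premise, and let $C'\supseteq A\cup X_1$ be closed. By Lemma~\ref{labels}(a), choose $\gamma\in\Gamma_A$ such that $\gamma Y$ is $\gamma q$-generic over $C'$. By the same lemma, choose successively admissible elementary maps $g_i$ on $\gamma Y$ as follows. The map $g_i$ extends $y_\eps\restr_A$ for $\eps\in s_i$. The set $g_i\gamma Y$ is $g_i\gamma q$-generic over a closed set containing $C$, all $y_\eps C'$, and all $g_j\gamma Y$ with $j<i$. By Lemma~\ref{labels}(b), the finitely many maps $y_\eps\restr_{C'}\cup g_i$, for $\eps\in s_i$, are elementary. Extend them to elements of $\Gamma$. This gives a locally constant family that agrees with $y$ on $C'$ and satisfies the condition.
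\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Let $y$ be spreading. The tuples $x_n$ and the labels $q_n$ will be the same for all $\eps$. Only the map $\varphi=\varphi_\eps$ will vary. Enumerate $M$ as $a_1,a_2,\dots$. Also enumerate all pairs $(k,p)$, where $k\in\omega$ and $p$ is an admissible type of a finite tuple over $\Meq$.

We work in rounds $n=1,2,\dots$. At the start of round $n$ we have $x_j$, $A_j$, $q_j$ for $j\le n$, and an admissible elementary bijection $d\colon D\to D'$ between closed sets with $[x_0D']=Y_n$. We also have a \emph{queue} of tuples $z_1,\dots,z_m$ waiting to enter the domain of $d$. Put $P_0=D$ and $P_k=[P_{k-1}z_k]$. The $k$-th entry comes with an admissible label $r_k$ on $P_k$ with base $P_{k-1}$. We write $P$ for the currently last set $P_m$. We maintain:
\begin{itemize}
\item[$(*)$] $y_\eps A_n\subseteq P$ for all $\eps$. The distinct maps $y_\eps\restr_{Y_n}$ can be listed as $g_1,g_2,\dots$ so that $g_iY_n$ is $g_iq_n$-generic over $[P\cup\bigcup_{j<i}g_jY_n]$.
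\end{itemize}
Round $1$ starts with $d=d_0$, $A_1=X_0$ and the empty queue. Here $(*)$ holds because all $y_\eps$ fix $X_1$ pointwise. Round $n$ has five steps.

\begin{description}
\item[Step 1] Append the tuples $g_ix_n$ in order, with labels extending $g_iq_n$. This is possible by $(*)$. Now $y_\eps Y_n\subseteq P$ for all $\eps$. If the entry belonging to $y_\eps\restr_{Y_n}$ is the $k$-th of the queue, put $\varphi_\eps(n)=n+k$. Also put $\varphi_\eps(0)=1$.

\item[Step 2] Consider each of the first $n$ pairs $(k,p)$ such that $k\le n$ and $p$ is $G_{X_k}$-invariant. Consider each $\eps$ and $N$ with $\varphi_\eps^N(k)=n$. The map $(dy_\eps)^N$ is already defined on $X_k$ and sends it into $X_n$ (see the remark after Step~5). So $y_\eps(dy_\eps)^Np$ is a $G_P$-invariant type. Only finitely many types arise in this way. For each of them in turn, append a realization over $P$, with a label extending the type.

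\item[Step 3] Append the finitely many points $y_\eps a_n$, with any admissible labels. Such labels exist because $P$ is large.

\item[Step 4] Let $F$ be the set of those $a_j$, $j\le n$, such that $y_\eps a_j\in D$ and $dy_\eps a_j\in X_n$ for all $\eps$. We add $F$ to the range of $d$. Extend $d$ to an elementary bijection $d^+\colon D^+\to[D'F]$. Applying Lemma~\ref{labels}(a) to the entries of the queue in order, find $\gamma\in\Gamma_D$ such that each $\gamma P_k$ is $\gamma r_k$-generic over $[D^+\cup\gamma P_{k-1}]$. Replace $D$ by $\gamma^{-1}D^+$ and $d$ by $d^+\gamma$. The old $P_k$ is $r_k$-generic over the new $P_{k-1}$, so $r_k$ extends to a label on the new $P_k$.

\item[Step 5] Put $A_{n+1}=[x_0D']=[Y_nF]$. Then $y_\eps A_{n+1}\subseteq P$ for all $\eps$. Extend $d$ to an elementary map $g$ on $P_1$ such that $gP_1$ is $gr_1$-generic over $A_{n+1}$. Extend $gr_1$ to a label $q$ on $[A_{n+1}\,gz_1]$ with base $A_{n+1}$. Apply the spreading property to $q$, to $C=P$, and to the partition given by $y_\eps\restr_{A_{n+1}}$. With the resulting $\gamma$, put
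\[
x_{n+1}=\gamma gz_1,\qquad q_{n+1}=\gamma q .
\]
Replace $d$ by $\gamma g$ and $D$ by $P_1$, and remove the first entry of the queue. Then $(*)$ holds for $n+1$.
\end{description}

Exactly one entry leaves the queue in each round, and entries leave in order of arrival. Hence $\varphi_\eps$ is strictly increasing, and $dy_\eps x_j=x_{\varphi_\eps(j)}$ as soon as the right-hand side has been chosen. From then on $dy_\eps$ is defined on $X_j$. This justifies Step~2.

Let $d$ be the union of the maps constructed. By Step~3, it is defined everywhere. For each $a\in M$, the points $dy_\eps a$ eventually all lie in some $X_n$, so $a$ enters the range in Step~4. Thus $d\in H$.

Fix $\eps$, and put $u=dy_\eps$ and $\varphi=\varphi_\eps$. The set $A_{n+1}$ is generated by $X_n$ and points that $u$ maps into $X_n$. This is (T1). The label of the entry $y_\eps x_n$ extends $y_\eps q_n$ at all times, and $q_{\varphi(n)}$ extends its image under $d$. This is (T2). Every point $ua_n$ is one of the $x_j$, which gives (T3).

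Finally, let $(k,p)$ be as in (T4). For large $N$ it is treated in round $n=\varphi^N(k)$. Its entry is appended after $y_\eps x_n$ and before $y_\eps x_{n+1}$. So it becomes a tuple $x_{n'}$ with $p_{n'}=u^{N+1}p$ and
\[
\varphi^{N+1}(k)=\varphi(n)<n'<\varphi(n+1)\le\varphi^{N+1}(k+1).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

Fix a Polish group topology $\tau$ on $G$. Each conjugacy class $t^G$ is $\tau$-analytic.

Let $X$ be a large closed set, let $B=X\cap M$, and let $g\colon B\to M$ be elementary. Extend $g$ to $\gamma\in\Gamma$, taking $\gamma=1$ if $g=\id$. Let $x_0$ enumerate $gB$, let $d_0=\gamma^{-1}\restr_{\gamma X}$, and choose an admissible label $q_1$ on $X_g:=[B\cup gB]$ with base $\gamma X$. By Proposition~\ref{exist}, some $t_g\in H$ has a tower with this seed.

By Proposition~\ref{towers}(2), the fixed points of $t_g$ in $M$ lie in $gB\cap B$, where $t_g$ agrees with $g^{-1}$. So $t_{\id}\in G_X$ has exactly $B$ as its set of fixed points in $M$. For $g\ne\id$, the automorphism $t_g$ has fewer than $|B|$ fixed points in $M$. Therefore:
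\begin{itemize}
\item[$(\dagger)$] If $g\ne\id$, then no conjugate of $t_g$ fixes $B$ pointwise.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{Hcont}]
Call $y\in C(2^\omega,H)$ \emph{measurable} if it is Borel as a map into $(G,\tau)$. We first show that comeagerly many $y$ are measurable.

Consider the countably many triples $(s,\gamma,g)$, where $s\subseteq2^\omega$ is nonempty and clopen, $\gamma\in\Gamma$, and $g\neq\id$ is as above for some $X$. Say that a triple \emph{applies} to $y$ if $\gamma^{-1}y_\eps\in H_{X_g}$ for all $\eps\in s$. This is a clopen condition on $y$. On the set where it holds, $y\mapsto\gamma^{-1}y\restr_s$ is a continuous open map to $C(s,H_{X_g})$. By Propositions~\ref{exist} and~\ref{towers}(1), comeagerly many $y$ have the following property. For each triple that applies, there is $d\in H$ extending $g^{-1}$ such that the graph of $y$ is contained in
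\[
R_{s,\gamma,g}=\{(\eps,z)\in2^\omega\times G\mid \eps\notin s\text{ or }d\gamma^{-1}z\in t_g^G\}.
\]

We claim that the graph of such a $y$ is the intersection of these sets. Let $z\ne y_\eps$. Choose a large $X$ for which $g=y_\eps^{-1}z\restr_B$ is not the identity. Choose $\gamma\in\Gamma$ agreeing with $y_\eps$ on $X_g$, and a clopen $s\ni\eps$ on which the restriction to $X_g$ is constant. Then $(s,\gamma,g)$ applies to $y$, and $\gamma^{-1}z$ extends $g$. So $d\gamma^{-1}z$ fixes $B$ pointwise. By $(\dagger)$, $(\eps,z)\notin R_{s,\gamma,g}$.

Thus the graph of $y$ is analytic in $2^\omega\times(G,\tau)$, and $y$ is measurable \cite[14.12]{Kec95}. The measurable maps form a subgroup of $C(2^\omega,H)$ that contains a comeager set. Hence every $y$ is measurable.

Every nonempty compact $K\subseteq H$ is the image of some $y$. For $\tau$-open $V$, the set $V\cap K=y(y^{-1}(V))$ is therefore analytic in $H$. Every Borel probability measure on $H$ is concentrated on a countable union of compact sets. So the inclusion $H\to(G,\tau)$ is universally measurable, and Theorem~\ref{rosendal} applies.
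\end{proof}

\begin{proof}[Proof of Theorem~\ref{gfinite}]
Here $H=(G,\sigma)$. So the identity $(G,\sigma)\to(G,\tau)$ is a continuous isomorphism of Polish groups, and hence a homeomorphism.
\end{proof}

Without $G$-finiteness, $H$ may induce only a countable part of the profinite groups $G_A/G_{[A]}$. The next two lemmas show that a single conjugacy class supplies the rest.

\begin{lemma}\label{galois}
Let $X\subseteq D$ and $D'$ be closed sets, with $X$ large and $D\cap D'\subseteq X$. Let $P\subseteq M$ be a finite set containing $(D\cup D')\cap M$. Then there is a finite $F\subseteq M$ such that every $r\in G_X\cap G_F$ agrees on $D$ with some element of $G_{D'}\cap G_P$.
\end{lemma}

\begin{proof}
Put $L_0=G_D$ and $L_1=G_{D'}$. Both are normalized by $G_P$. Let $p$ enumerate $P$.

We first show that $G_X\subseteq(L_0L_1)^m$ for some $m$. The orbit $O$ of $p$ under $\langle L_0,L_1\rangle$ is definable, and its canonical parameter lies in $D\cap D'\subseteq X$. So $G_Xp\subseteq O$. As $L_0$ has finitely many orbits on $O$, we have $O=(L_0L_1)^{m_0}p$ for some $m_0$. Thus each $g\in G_X$ lies in $wG_P$ for some $w\in(L_0L_1)^{m_0}$, and
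\[
G_{gD}=gL_0g^{-1}=wL_0w^{-1}\subseteq(L_0L_1)^{2m_0+1}.
\]
Now let $r\in G_X$. Take a label $q$ on $D$ with base $X$, and $g\in G_X$ such that $gD$ is $gq$-generic over $[D\cup rD]$. By Lemma~\ref{labels}(b), some element of $G_{gD}$ agrees with $r$ on $D$. So $r\in G_{gD}L_0$, and $m=2m_0+2$ works.

Let $\Delta=(L_1\cap G_P)(L_0\cap G_P)$. Both factors are closed normal subgroups of $G_P$ containing $G_{[P]}$. Since $G_P/G_{[P]}$ is compact, $\Delta$ is closed and $G_P/\Delta$ is compact.

For $r\in G_X\cap G_P$, write $r=g_1\cdots g_{2m}$ with factors alternately in $L_0$ and $L_1$, and put $\pi_j=g_1\cdots g_j$. The tuple $(\pi_jp)_j$ lies in one of finitely many $G_P$-orbits. Suppose that $r$ and $r'$ give the same orbit. After conjugating $r'$ and its factors by an element of $G_P$, we have $e_j:=\pi_j'^{-1}\pi_j\in G_P$ for all $j$. Then
\[
e_{j-1}^{-1}e_j=(e_{j-1}^{-1}g_j'^{-1}e_{j-1})\,g_j
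\]
lies in $L_0\cap G_P$ or in $L_1\cap G_P$. As $e_0=1$, we get $r'^{-1}r=e_{2m}\in\Delta$.

So the image of $G_X\cap G_P$ in $G_P/\Delta$ is contained in finitely many conjugacy classes. These are compact, so a neighborhood of the identity misses the nontrivial ones. Hence $G_X\cap G_F\subseteq\Delta$ for some finite $F$, as required.
\end{proof}

\begin{lemma}\label{transport}
Let $X\subseteq D$ be large closed sets. Let $s\in H$ satisfy $D\cap s^{-N}D\subseteq X$ for some $N\ge1$. Then there is a finite $F\subseteq M$ such that for each $r\in H_X\cap G_F$ we have
\[
sr=vsv^{-1}e\qquad\text{for some }v\in H_{D\cap M}\text{ and }e\in H_D .
\]
\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{galois}, applied to $D'=s^{-N}D$ and $P=\bigcup_{0\le j\le N}s^{-j}(D\cap M)$. Given $r$, choose $k\in G_{D'}\cap G_P$ agreeing with $r$ on $D$. As $r\restr_D$ is admissible, we may take $k\in\Gamma$. Put $k_j=s^jks^{-j}$ and
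\[
v=k_1\cdots k_N=(sk)^Ns^{-N}.
\]
Each $k_j$ with $1\le j\le N$ fixes $D\cap M$ pointwise, and $k_N\in H_D$. Moreover $skv=(sk)^{N+1}s^{-N}=vsk_N$. So $e=(vk_Nv^{-1})(k^{-1}r)$ is as required.
\end{proof}

\begin{proposition}\label{comeager}
Let $X$ be large, let $B=X\cap M$, and let $g\colon B\to M$ be elementary with $g\neq\id$. Then
\[
S_g=\{y\in G\mid t_gy\in t_g^G\,H_X\}
\]
is $\tau$-analytic and contains no extension of $g$. Moreover, $S_g\cap G_X$ is comeager in a neighborhood of the identity in $(G_X,\sigma)$.
\end{proposition}

\begin{proof}
The set is $\tau$-analytic by Proposition~\ref{Hcont}. If $y\in S_g$ extended $g$, then $t_gy$ would fix $B$ pointwise. So would a conjugate of $t_g$, contrary to $(\dagger)$.

For the last claim we play the Banach--Mazur game in $G_X$. Write $t=t_g$. We keep elements $y_n\in\Gamma_X$, $c_n\in H_B$ and $h_n\in H_X$ with
\[
ty_n=s_nh_n,\qquad\text{where }s_n=c_ntc_n^{-1},
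\]
starting from $y_0=c_0=h_0=1$. Let $D_n$ be a closed set containing $X$, the first $n$ points of $M$, and their images under $c_n$ and $h_n$. The set $E$ of Proposition~\ref{towers}(2) for $t$ lies in $X$, and $c_nX=X$. Hence $D_n\cap s_n^{-N}D_n\subseteq X$ for some $N\geq 1$. Let $F_n$ be given by Lemma~\ref{transport}, and let
\[
O_n=\{y\in G_X\mid h_ny_n^{-1}yh_n^{-1}\in G_{F_n}\}.
\]
This is an open neighborhood of $y_n$ in $G_X$. The game is played inside $O_0$.

Suppose the opponent plays a nonempty open subset of $O_n$. Pick $y_{n+1}\in\Gamma_X$ in it, and put $r=h_ny_n^{-1}y_{n+1}h_n^{-1}$. By Lemma~\ref{transport},
\[
ty_{n+1}=s_nrh_n=vs_nv^{-1}eh_n .
\]
Put $c_{n+1}=vc_n$ and $h_{n+1}=eh_n$. Reply with a neighborhood of $y_{n+1}$ inside $O_{n+1}$ that has diameter less than $2^{-n}$ in a fixed complete metric, and whose closure lies in the opponent's set.

The outcome of the play is $y=\lim y_n$. By the choice of $D_n$, the $c_n$ converge in $(G,\sigma)$ to some $c$, and the $h_n$ converge in $H$ to some $h\in H_X$. Then $ty=ctc^{-1}h$, so $y\in S_g$.
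\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be large and $B=X\cap M$. We show that the setwise stabilizer $U$ of $B$ is $\tau$-open. Put
\[
S=\bigcap_{g\ne\id}\ \bigcup_{\gamma\in\Gamma_X}\gamma S_{\gamma^{-1}g},
\]
where $g$ ranges over elementary maps $B\to M$. This set is $\tau$-analytic. As $\gamma S_{\gamma^{-1}g}$ contains no extension of $g$, we have $S\subseteq G_B$.

Next, $S\cap G_X$ is comeager in $G_X$. Indeed, let $g\neq\id$ and $y\in G_X$, and put $g'=y^{-1}g$. If $\gamma\in\Gamma_X$ is close enough to $y$, then $\gamma^{-1}g=g'$, and by Proposition~\ref{comeager} the set $\gamma S_{g'}$ is comeager in a neighborhood of $y$.

So $K=SS^{-1}$ is $\tau$-analytic, and $G_X\subseteq K\subseteq G_B$. Recall that $t_{\id}$ lies in $G_X$ and fixes no point of $M\setminus B$. Since $U$ normalizes $G_X$, it follows that
\[
U=\{z\in G\mid z\,t_{\id}\,z^{-1}\in K\}.
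\]
Thus $U$ is a $\tau$-analytic subgroup of countable index. By Pettis' theorem it is $\tau$-open.

Let $\mathcal B$ be the countable set of all $X\cap M$ with $X$ large. We have shown that the action $G\to\Sym(\mathcal B)$ is continuous for $\tau$, as it is for $\sigma$. Its kernel is closed in both topologies. It has finite orbits on $M$, so it is compact in $(G,\sigma)$. Conversely, the orbit of a point $a$ under a compact normal subgroup is finite and $G_a$-invariant, so it lies in $[a]$. Such a subgroup therefore preserves every member of $\mathcal B$. Hence the kernel is $Z$.

The two quotient topologies on $G/Z$ are Polish group topologies. Both refine the Hausdorff topology induced from $\Sym(\mathcal B)$. So the identity map between them has a closed graph, and they coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorems~\ref{main} and~\ref{gfinite}, every isomorphism from $\Aut(\bM)$ onto a Polish group is a homeomorphism. Automatic homeomorphicity passes from $\Aut(\bM)$ to $\EEmb(\bM)$ by \cite{MarPin25}, and for a trivial center already by \cite{PecPec18}. This gives (1). Claim (2) follows from \cite{AhlZie86}. For (3), every topological isomorphism between the automorphism groups of $\aleph_0$-categorical structures with no algebraicity is induced by a bijection (\cite{Rub94}, see also \cite{FelPin26}).
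\end{proof}

\end{document}
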